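\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathscr P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Characterization of corank one models]{An elementary proof of the
characterization of corank one models by their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Do Duc Thai and Ninh Van
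Thu on domains in $\CC^n$ with an automorphism orbit accumulating at a
pseudoconvex point of finite type and Levi corank at most one. It uses no
invariant metrics, no boundary regularity of automorphisms and no tangent vector
fields.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in $\CC^n$, $n\ge2$, and let $\Aut(\Omega)$ be its group
of holomorphic automorphisms. When an orbit of this group approaches a point
$\xi_0\in\partial\Omega$, one expects the shape of the boundary near $\xi_0$ to
determine the whole domain. B.~Wong \cite{W} and J.-P.~Rosay \cite{R} showed that
a bounded domain is biholomorphic to the ball if $\xi_0$ is strongly pseudoconvex.
With the scaling method of S.~Pinchuk \cite{P}, E.~Bedford and S.~Pinchuk
\cite{BP1,BP2} treated smoothly bounded pseudoconvex domains of finite type and
Levi corank at most one. F.~Berteloot \cite{B1} obtained a result in $\CC^2$ which
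assumes nothing about $\Omega$ away from $\xi_0$, and Do Duc Thai and Ninh Van Thu
\cite{DN} extended it to every dimension. Our purpose is to give a simpler proof
of their theorem.

\begin{theorem}[Do Duc Thai and Ninh Van Thu]\label{T}
Let $\Omega\subset\CC^n$ be a domain, bounded or not, and let
$\xi_0\in\partial\Omega$. Suppose that
\begin{enumerate}
\item[(a)] near $\xi_0$, the boundary is $C^\infty$-smooth, pseudoconvex and of
finite type;
\item[(b)] the rank of the Levi form at $\xi_0$ is at least $n-2$;
\item[(c)] $\varphi_j(x_*)\to\xi_0$ for some $x_*\in\Omega$ and some
$\varphi_j\in\Aut(\Omega)$.
\end{enumerate}
Then $\Omega$ is biholomorphic to
$$M_H=\{(z,u,w)\in\CC\times\CC^{n-2}\times\CC:\ \re w+H(z)+|u|^2<0\}$$
for a homogeneous subharmonic polynomial $H$ with $\Delta H\not\equiv0$.
\end{theorem}

We shall see that one can take for $H$ the leading term of the boundary at
$\xi_0$, defined in Section \ref{S:coord}.

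The proofs in \cite{B1,DN} have two stages. The first shows that the scaling
sequence converges, so that $\Omega$ is biholomorphic to a model $M_P$ with $P$
possibly inhomogeneous. In \cite{DN} this rests on plurisubharmonic peak functions
at points of finite type, on the engulfing properties of the polydiscs of
D.~Catlin \cite{Cat} and S.~Cho \cite{Cho}, and on sharp estimates for the
Kobayashi metric, following Berteloot (see \cite{B2}). Other convergence proofs
are known for bounded domains \cite{BP2,BC,J} and for orbits that are
nontangential in a weighted sense \cite{ND}; an account is given in \cite{NSD}.
The second stage makes $P$ homogeneous. It has three cases, the last of which
uses the smoothness up to the boundary of a parabolic group of automorphisms and
the Bedford--Pinchuk analysis of its generator.

We replace both stages. For the first, an explicit barrier shows that maps into
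\emph{any} sequence of domains converging to a model, normalized at one point,
form a normal family. For the second, we leave the orbit aside and study a
biholomorphism $F:\Omega\to M_P$ on an approach region whose order of contact with
$\partial\Omega$ exceeds $2$. The minimum principle for $\log|\det F'|$ on one
complex line shows that the image of this region comes arbitrarily close to
$\partial M_P$, and this forces $P$ to be homogeneous about some point. Only
textbook facts are assumed, chiefly Taylor's formula, Montel's theorem, the
maximum principle and the mean value inequality.

Several ingredients come from earlier work. The coordinates and dilations in
Section 3 are those of Catlin and Cho. Rescaling inside the model and comparing
degrees is Berteloot's idea \cite{B1}. The barrier is a variant of the peak and
antipeak functions at infinity of H.~Gaussier \cite{Ga}. Other debts are noted
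where they occur.

\medskip
\noindent Notations
\begin{itemize}
\item Points of $\CC^n$ are written $(z,u,w)$ as above, with $u$ absent if $n=2$.
We put $e=(0,0,-1)$. The unit disc is $\DD$.
\item A polynomial in $z,\bar z$ is \emph{mixed} if all its monomials are
divisible by $z\bar z$. A mixed polynomial is determined by its Laplacian.
\item $\|P\|$ is the largest modulus of a coefficient of $P$, and $P^{[l]}$ is the
homogeneous part of $P$ of degree $l$.
\item $\PP$ is the set of nonzero, real, mixed, subharmonic polynomials.
\item $r_P=\re w+P(z)+|u|^2$ and $M_P=\{r_P<0\}$.
\item $\simeq$ denotes biholomorphic equivalence. The signs $\lesssim$ and
$\approx$ denote one-sided and two-sided bounds up to positive constants.
\end{itemize}

Section 2 contains the normality theorem. In Section 3 we scale $\Omega$ and the
models, and obtain $\Omega\simeq M_P$. Homogeneity is proved in Section 4.

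\section{Definitions and results on normal families}

\begin{define}
Let $P\in\PP$ and let $D_j$ be domains in $\CC^n$. We write $D_j\to M_P$ if each
compact subset of $\{r_P<0\}$ lies in $D_j$ for large $j$, and each compact subset
of $\{r_P>0\}$ misses $D_j$ for large $j$.
\end{define}

This gives no information on $D_j$ near infinity, so we use barriers that are
constant outside a bounded set.

\begin{lemma}\label{L:barrier}
For each $P\in\PP$ there is a continuous function $\Theta$ on $\CC^n$ with the
following property. Given $A\ge1$, there are a bounded set $B$ and a compact set
$\Gamma\subset\{r_P=1\}$ such that every domain $D$ missing $\Gamma$ carries a
positive, locally Lipschitz, plurisuperharmonic function $s$ with
$$s=A\ \text{ on }D\setminus B,\qquad s\le\Theta\ \text{ on }D\cap\{r_P<1\}.$$
\end{lemma}

\begin{proof}
Take a closed disc, with centre $z_0$, on which $\Delta P>0$, and a smooth
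function on $\CC$ equal to $\log|z-z_0|$ outside this disc. Multiplying it by a
small positive number and adding a constant, we get a smooth function $p\ge0$ with
$\Delta p\le\Delta P$ and $p(z)\to\infty$ as $z\to\infty$. Then
$$v:=p(z)-P(z)-\re w=-r_P+p(z)+|u|^2$$
is plurisuperharmonic on $\CC^n$. Put $\Theta=3+v+|w|^2$.

On the set $\{r_P\le1,\ v\le A\}$ we have $v\ge-1$, $p+|u|^2\le A+1$ and
$r_P\ge-A$. Hence $z$, $u$ and $\re w$ are bounded there. Choose $c\in(0,1]$ with
$c(\re w)^2\le1$ on this set, and put
$$B=\{r_P<1,\ v+c(\im w)^2<A\},\qquad \Gamma=\overline B\cap\{r_P=1\}.$$
The set $B$ is open and bounded. The plurisuperharmonic function
$\tilde s=3+v-c\re(w^2)$ satisfies
$$\tilde s\ge2+v+c(\im w)^2\ge1\quad\text{on }\overline B.$$
If $D$ misses $\Gamma$, then $v+c(\im w)^2=A$ on $D\cap\partial B$, so
$\tilde s>A$ near $D\cap\partial B$. We may therefore take $s=\min(\tilde s,A)$ on
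$D\cap B$ and $s=A$ on $D\setminus B$. The upper bound holds because
$\tilde s\le\Theta$, and $A\le v+c(\im w)^2\le\Theta$ on $\{r_P<1\}\setminus B$.
\end{proof}

The next lemma is a weak form of the Beurling--Nevanlinna estimate. We derive it
from the logarithmic energy inequality used by J.~Moser \cite{M}.

\begin{lemma}\label{L:circle}
There is an absolute constant $C_0$ such that every positive, locally Lipschitz,
superharmonic function $s$ on $\DD$ satisfies $s\le C_0\,s(0)$ on some circle
$|\zeta|=t$ with $\frac12<t<\frac34$.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(\DD)$ equal to $1$ for $|\zeta|\le\frac34$. Since
$s$ is superharmonic,
$$0\le\int\nabla s\cdot\nabla\frac{\chi^2}{s}
=2\int\chi\,\nabla\chi\cdot\nabla\log s-\int\chi^2|\nabla\log s|^2 .$$
By the Cauchy--Schwarz inequality,
$\int\chi^2|\nabla\log s|^2\le4\int|\nabla\chi|^2$. So on some circle with radius
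in $(\frac12,\frac34)$ the integral of $|\nabla\log s|^2$, and hence the
oscillation of $\log s$, is bounded by an absolute constant. The minimum of $s$ on
this circle is at most $s(0)$.
\end{proof}

\begin{proposition}\label{P:normal}
Let $D_j\to M_P$. Let $G$ and $G_j$ be domains in $\CC^n$ such that each compact
subset of $G$ lies in $G_j$ for large $j$. If $f_j:G_j\to D_j$ are holomorphic and
$f_j(x_*)=e$ for a fixed $x_*\in G$, then a subsequence of $(f_j)$ converges
locally uniformly on $G$ to a holomorphic map $G\to M_P$.
\end{proposition}

\begin{proof}
Let $L\subset\CC^n$ be compact, and apply Lemma \ref{L:barrier} with
$A>C_0\max_L\Theta$. For large $j$, the domain $D_j$ misses $\Gamma$ and
$L\cap\{r_P\ge1\}$; let $s$ be its barrier. If $f:\DD\to D_j$ is holomorphic and
$f(0)\in L$, then Lemma \ref{L:circle} gives $s\circ f<A$ on a circle
$|\zeta|=t>\frac12$. Thus $f$ maps this circle into $B$. By the maximum principle,
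$|f(\zeta)|\le\sup_{x\in B}|x|$ for $|\zeta|\le\frac12$.

Consequently, if $(f_j)$ is bounded at the centre of a ball relatively compact in
$G$, then for large $j$ it is uniformly bounded on the concentric ball of half the
radius. As $G$ is connected, $(f_j)$ is locally uniformly bounded, and a
subsequence converges to a holomorphic map $f$. The plurisubharmonic function
$r_P\circ f$ is nonpositive because $D_j\to M_P$, and it equals $-1$ at $x_*$.
Hence it is negative everywhere.
\end{proof}

\begin{corollary}\label{C:limit}
Let $D_j\to M_P$.
\begin{enumerate}
\item[(a)] If $D_j'\to M_Q$ and $f_j:D_j\to D_j'$ are biholomorphisms fixing $e$,
then a subsequence converges to a biholomorphism $M_P\to M_Q$.
\item[(b)] If $\Omega\subset\CC^n$ is a domain and $f_j:\Omega\to D_j$ are
biholomorphisms with $f_j(x_*)=e$, then a subsequence converges to a
biholomorphism $\Omega\to M_P$.
\end{enumerate}
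\end{corollary}

\begin{proof}
Put $g_j=f_j^{-1}$. For (a), apply Proposition \ref{P:normal} to $f_j$ and to
$g_j$, and pass to the limit in $g_j\circ f_j=\mathrm{id}$ and
$f_j\circ g_j=\mathrm{id}$.

The same argument proves (b) once we know that, for each compact $K\subset M_P$,
the sets $g_j(K)$ eventually lie in a fixed compact subset of $\Omega$. There are
a compact $K'\subset M_P$ and an index $j_0$ such that
$$f_i\circ g_j(K)\subset K'\quad\text{for all }i,j\ge j_0.$$
Otherwise some sequence of maps $f_i\circ g_j:D_j\to D_i$ with $i,j\to\infty$,
all of which fix $e$, would contradict Proposition \ref{P:normal}. Fix $i\ge j_0$
with $K'\subset D_i$. Then $g_j(K)\subset g_i(K')$ for all $j\ge j_0$.
\end{proof}

\section{Scaling of the domain and of its models}

From now on $\Omega$ satisfies the hypotheses of Theorem \ref{T}.

\subsection{Special coordinates}\label{S:coord}
After a complex affine change of coordinates, $\xi_0=0$ and $\Omega$ is given near
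$0$ by $\rho<0$, where
$$\rho=\re w+h(z,u,\im w),\qquad h(0)=0,\quad dh(0)=0,$$
and the matrix $(\rho_{u_\alpha\bar u_\beta}(0))$ is positive definite. The level
sets of $\rho$ are translates of $\partial\Omega$. So the complex Hessian of
$\rho$ is nonnegative on $\ker\partial\rho$ at \emph{every} point near $0$, on
both sides of the boundary. Fix an integer $N\ge2$ not smaller than the type at
$0$. The following is the normal form of \cite{Cho}.

\begin{lemma}\label{L:form}
For $x$ near $0$ there are polynomial automorphisms $\Psi_x$ of $\CC^n$, of
bounded degree and smooth in $x$, such that $\Psi_x(0)=x$ and
$$\rho\circ\Psi_x=\rho(x)+\re w+|u|^2+a_x(z)+\re\langle b_x(z),u\rangle+E_x .$$
Here $a_x$ (real) and $b_x$ (with values in $\CC^{n-2}$) are mixed polynomials of
degree at most $N$, smooth in $x$. Each Taylor monomial of $E_x$ of degree at most
$N$ is a nonconstant monomial multiplied by $w$, by $\bar w$, or by a quadratic
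monomial in $u,\bar u$.
\end{lemma}

\begin{proof}
Translate $x$ to the origin. Replace $w$ by a linear form in $(z,u,w)$ so that the
linear part of $\rho$ becomes $\re w$. Using the inverse square root of the
complex Hessian in $u$, change $u$ linearly so that the terms in
$u_\alpha\bar u_\beta$ become $|u|^2$.

For $l=2,\dots,N$ in turn, make two further substitutions. The substitution
$u\mapsto u+cz^{l-1}$ adds $c_\alpha$ to the coefficient of
$z^{l-1}\bar u_\alpha$; choose $c\in\CC^{n-2}$ so that these coefficients vanish.
The substitution $w\mapsto w+q(z,u)$, with $q$ holomorphic and homogeneous of
degree $l$, adds $\re q$ to the part of degree $l$; choose $q$ to cancel the
holomorphic monomials of degree $l$ in $(z,u)$. Neither substitution changes the
terms of degree less than $l$ or the terms in $u_\alpha\bar u_\beta$. Since $\rho$
is real, the conjugate monomials disappear too, and what remains has the stated
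form. Every choice is smooth in $x$.
\end{proof}

We have $a_0\ne0$, since otherwise $\rho$ would vanish to order greater than $N$
along the nonsingular curve $z\mapsto\Psi_0(z,0,0)$. \emph{Let $H$ be the nonzero
homogeneous part of $a_0$ of lowest degree, and let $k\ge2$ be its degree.}

\subsection{Dilation of coordinates}
For $\eps,\tau>0$ put
\begin{gather*}
a_x^{\eps,\tau}(z)=\eps^{-1}a_x(\tau z),\qquad
b_x^{\eps,\tau}(z)=\eps^{-1/2}b_x(\tau z),\\
\rho_x^{\eps,\tau}(z,u,w)
=\eps^{-1}\big[\rho\circ\Psi_x(\tau z,\sqrt\eps\,u,\eps w)-\rho(x)\big].
\end{gather*}
Let $\tau(x,\eps)$ be the value of $\tau$ at which the increasing function
$\max(\|a_x^{\eps,\tau}\|,\|b_x^{\eps,\tau}\|)$ equals $1$. Since
$a_x^{[k]}\to H$ as $x\to0$, we have $\tau(x,\eps)\lesssim\eps^{1/k}$ for $x$ near
$0$. The next lemma takes the place of Cho's quantitative estimate for $b_x$.

\begin{lemma}\label{L:dilate}
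Let $x_j\to0$, $\eps_j\to0$ and $\tau_j\lesssim\eps_j^{1/k}$. Suppose that
$a_{x_j}^{\eps_j,\tau_j}\to P$ and $b_{x_j}^{\eps_j,\tau_j}\to b$. Then $b=0$, the
polynomial $P$ is subharmonic with no terms of degree greater than $k$, and
$\rho_{x_j}^{\eps_j,\tau_j}\to r_P$ locally uniformly on $\CC^n$.
\end{lemma}

\begin{proof}
After the dilation, each monomial of $E_{x_j}$ described in Lemma \ref{L:form} is
$o(\eps_j)$, and the Taylor remainder is $O(\eps_j^{(N+1)/k})=o(\eps_j)$. These
bounds hold in $C^2$ on compact sets. Hence, in the same sense,
$$\rho_{x_j}^{\eps_j,\tau_j}\to r:=r_P+\re\langle b(z),u\rangle.$$
As $\partial r\neq0$, the complex Hessian of $r$ is nonnegative on
$\ker\partial r$. This kernel projects onto the $(z,u)$-space, and $r-\re w$ does
not depend on $w$, so $r$ is plurisubharmonic. In particular
$\Delta P(z)+\re\langle\Delta b(z),u\rangle\ge0$ for all $z$ and $u$. Thus
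$\Delta P\ge0$ and $\Delta b=0$, and $b=0$ because $b$ is mixed. Finally,
$\tau_j^l/\eps_j\to0$ for $l>k$.
\end{proof}

For $x\in\Omega$ near $0$ write $\eps=\eps(x)=-\rho(x)$, and define an
automorphism of $\CC^n$ by
$$S_{x,\tau}(z,u,w)=\Psi_x\big(\tau z,\sqrt\eps\,u,\eps(w+1)\big).$$
It satisfies
\begin{equation}\label{E:S}
S_{x,\tau}(e)=x,\qquad|\det S_{x,\tau}'(e)|\approx\tau\eps^{n/2},
\end{equation}
and $\eps^{-1}\rho\circ S_{x,\tau}=\rho_x^{\eps,\tau}(z,u,w+1)-1$. Suppose that
$\eps_j=\eps(x_j)$ and $P\ne0$ in Lemma \ref{L:dilate}. The maps $S_{x_j,\tau_j}$
shrink every compact set to $0$, and near $0$ the domain is defined by $\rho<0$.
Therefore
\begin{equation}\label{E:conv}
P\in\PP\qquad\text{and}\qquad S_{x_j,\tau_j}^{-1}(\Omega)\to M_P .
\end{equation}

\begin{proposition}\label{P:model}
$\Omega\simeq M_P$ for some $P\in\PP$ with $\deg P\le k$.
\end{proposition}

\begin{proof}
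Take $x_j=\varphi_j(x_*)$, $\eps_j=\eps(x_j)$ and $\tau_j=\tau(x_j,\eps_j)$. Lemma
\ref{L:dilate} applies to a subsequence, and $\|P\|=1$ because $b=0$. By
\eqref{E:conv}, Corollary \ref{C:limit}(b) applies to
$S_{x_j,\tau_j}^{-1}\circ\varphi_j$.
\end{proof}

We next find a large region in which scaling always leads to $M_H$. Fix a small
$r_0>0$ and put
$$\gamma=\frac{2k}{k-1}>2,\qquad
\Lambda=\{x:\ 0<|x|\le r_0,\ |x|^\gamma\le-\rho(x)\}.$$
Then $\Lambda\subset\Omega$, the set $\Lambda\cup\{0\}$ is compact, and
$(0,0,-t)\in\Lambda$ for small $t>0$. We compare the points $x$ and $-x$, as in
the usual proof of Glaeser's inequality \cite{Gl}.

\begin{lemma}\label{L:region}
$H\in\PP$, and every sequence $x_j\to0$ in $\Lambda$ has a subsequence along which
$S_{x_j,\tau_j}^{-1}(\Omega)\to M_H$, where $\tau_j=\eps(x_j)^{1/k}$.
\end{lemma}

\begin{proof}
Let $\eps_j=\eps(x_j)$ and $t_j=\min\{\tau(x_j,\eps_j),\tau(-x_j,\eps_j)\}$. By
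Lemma \ref{L:dilate} we may assume that
$$a_{\pm x_j}^{\eps_j,t_j}\to P_\pm,\qquad b_{\pm x_j}^{\eps_j,t_j}\to0,\qquad
t_j^k/\eps_j\to c\ge0,$$
where $P_+$ and $P_-$ are subharmonic and one of them has norm $1$. The polynomial
$a_x+a_{-x}-2a_0$ has coefficients $O(|x|^2)$ and no terms of degree less than
$2$. Since
$$|x_j|^2\,t_j^2/\eps_j\lesssim\eps_j^{1-1/k}\,\eps_j^{2/k-1}=\eps_j^{1/k}\to0,$$
we obtain $P_++P_-=2\lim a_0^{\eps_j,t_j}=2cH$. Thus
$$0\le\Delta P_\pm\le2c\,\Delta H.$$
It follows that $c>0$. It also follows that $\Delta P_+=O(|z|^{k-2})$, so $P_+$
has no terms of degree less than $k$. It has none of degree greater than $k$, and
$P_+^{[k]}=cH$ because $a_{x_j}^{[k]}\to H$. Hence $P_+=cH$. As
$\tau_j/t_j\to c^{-1/k}$, we get $a_{x_j}^{\eps_j,\tau_j}\to H$ and
$b_{x_j}^{\eps_j,\tau_j}\to0$. Now apply \eqref{E:conv}.
\end{proof}

\subsection{Dilation of the models}
Let $P\in\PP$ and $y=(z_0,u_0,w_0)\in M_P$, and put $\delta=-r_P(y)$. Write
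$$P(z_0+z)=P(z_0)+\re q(z)+P_{z_0}(z),$$
with $q$ a holomorphic polynomial, $q(0)=0$, and $P_{z_0}$ mixed. For $\sigma>0$
put $P^y(z)=\delta^{-1}P_{z_0}(\sigma z)$ and
$$T_y(z,u,w)=y+\big(\sigma z,\ \sqrt\delta\,u,\
\delta(w+1)-q(\sigma z)-2\sqrt\delta\,\langle u,u_0\rangle\big).$$
Substitution gives $r_P\circ T_y=\delta\,r_{P^y}$, so that
\begin{equation}\label{E:T}
T_y(M_{P^y})=M_P,\qquad T_y(e)=y,\qquad\det T_y'=\sigma\delta^{n/2}.
\end{equation}
The choice $\sigma=1$ shows that, for $Q\in\PP$,
\begin{equation}\label{E:equiv}
M_Q\simeq M_P\ \text{ if $\Delta Q$ is a positive multiple of a translate of
$\Delta P$.}
\end{equation}
From now on $\sigma=\sigma(y)$ is chosen so that $\|P^y\|=1$. It depends
continuously on $y$, and
\begin{equation}\label{E:sigma}
\sigma^l\,\|P_{z_0}^{[l]}\|\le\delta\quad\text{for all }l .
\end{equation}
For $d=\deg P$ we have $P_{z_0}^{[d]}=P^{[d]}$, and hence
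$\sigma\lesssim\delta^{1/d}$. Every sequence $(y_j)$ in $M_P$ has a subsequence
along which $P^{y_j}$ tends to some $Q\in\PP$ with $\deg Q\le d$, and then
$M_{P^{y_j}}\to M_Q$.

We need two more facts. The first is a simple case of the Kostant--Rosenlicht
theorem that orbits of unipotent groups are closed.

\begin{lemma}\label{L:closed}
A limit of translates $\lambda(\zeta_j+\cdot)$ of a real polynomial $\lambda$ on
$\CC=\RR^2$ is itself a translate of $\lambda$.
\end{lemma}

\begin{proof}
We may assume that $m=\deg\lambda\ge1$. The part of degree $m-1$ of
$\lambda(\zeta+\cdot)$ is $\lambda^{[m-1]}+\ell(\zeta)$, where
$\ell(\zeta)=\zeta\cdot\nabla\lambda^{[m]}$ is a nonzero real linear map. If
$\ell$ is injective, then $(\zeta_j)$ converges and we are done. Otherwise
$\ker\ell=\RR\eta$ is a line, and $\zeta_j=t_j\eta+\zeta_j'$ with $(\zeta_j')$
convergent. The coefficients of $\lambda(t\eta+\cdot)$ are then polynomials in $t$
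that are bounded along $(t_j)$. So either $(t_j)$ is bounded, or
$\lambda(t\eta+\cdot)=\lambda$ for all $t$. The conclusion follows in both cases.
\end{proof}

The second fact concerns the degree. For $n=2$ it is contained in K.~Oeljeklaus's
classification of models \cite{O}. We prove it by averaging the logarithm of the
Jacobian.

\begin{proposition}\label{P:degree}
If $Q\in\PP$ and $M_Q\simeq M_H$, then $\deg Q\ge k$.
\end{proposition}

\begin{proof}
Let $f:M_H\to M_Q$ be a biholomorphism and $d=\deg Q$. For $\zeta\in\DD$ put
$$x=\Big(0,0,-\frac{1+\zeta}{1-\zeta}\Big),\qquad
\eps=-r_H(x)=\frac{1-|\zeta|^2}{|1-\zeta|^2},$$
and let $y=f(x)$ and $\delta=-r_Q(y)$. The dilation
$(\eps^{1/k}z,\sqrt\eps\,u,\eps w)$, followed by an imaginary translation in $w$,
is an automorphism $L_x$ of $M_H$ with $L_x(e)=x$. The maps
$T_y^{-1}\circ f\circ L_x:M_H\to M_{Q^y}$ fix $e$. By Proposition \ref{P:normal},
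any sequence of them has a convergent subsequence, so their Jacobians at $e$ are
bounded. By \eqref{E:T},
$$|\det f'(x)|\,\eps^{n/2+1/k}\lesssim\sigma\delta^{n/2}\lesssim\delta^{n/2+1/d}.$$
Let $m_t$ denote the mean over $|\zeta|=t$, and put $\mu_t=-\log(1-t^2)$. Then
$m_t(\log\eps)=-\mu_t$, while $\log|\det f'(x)|$ is harmonic in $\zeta$. Taking
logarithms and means, we find
\begin{equation}\label{E:mean}
\Big(\frac1d-\frac1k\Big)\mu_t\le
C+\Big(\frac n2+\frac1d\Big)\,m_t\Big(\log\frac\delta\eps\Big).
\end{equation}

Fix $A\ge1$, and take $\Theta$, $B$ and $s$ from Lemma \ref{L:barrier}, applied to
$Q$ and $D=M_Q$. There is a constant $C_A\ge1$ such that
\begin{equation}\label{E:hopf}
\delta\le C_A\,\eps\quad\text{whenever }y\in B.
\end{equation}
This is Hopf's lemma for the positive plurisuperharmonic function
$\psi=-r_H\circ f^{-1}$, which equals $\eps$ at $y$. Indeed, for
$\delta\ge\frac12$ it follows from compactness. For $\delta<\frac12$, the disc
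$\omega\mapsto y+(0,0,\delta-1+\omega)$, $\omega\in\DD$, lies in $M_Q$, and the
image of the circle $|\omega|=\frac12$ lies in a compact subset of $M_Q$ that
depends only on $B$. The minimum principle gives $\psi\gtrsim\log(1/|\omega|)$ for
$\frac12<|\omega|<1$, and we take $\omega=1-\delta$.

The functions $s(y)$ and $\delta$ are positive and superharmonic in $\zeta$. Hence
the part of the circle $|\zeta|=t$ on which $y\notin B$ has normalized length at
most $\Theta(f(e))/A$, and $m_t(\delta)\le\delta|_{\zeta=0}$. On that part we use
the bound $\log(\delta/\eps)\le\delta+\log4+\mu_t$, and elsewhere we use
\eqref{E:hopf}. This gives
$$m_t\Big(\log\frac\delta\eps\Big)\le
\log C_A+\delta|_{\zeta=0}+\frac{\Theta(f(e))}{A}\,(\log4+\mu_t).$$
Insert this in \eqref{E:mean}, divide by $\mu_t$, and let first $t\to1$ and then
$A\to\infty$. We get $1/d\le1/k$.
\end{proof}

\section{Proof of Theorem \ref{T}}

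Let $F:\Omega\to M_P$ be any biholomorphism with $P\in\PP$ and $\deg P\le k$. One
exists by Proposition \ref{P:model}. On $\Lambda$ we have the positive continuous
functions
$$\eps=-\rho,\qquad\delta=-r_P\circ F,\qquad\sigma=\sigma(F(\cdot)),\qquad
J=|\det F'|.$$
Put $\theta=n/2+1/k$.

\begin{proposition}\label{P:jac}
\leavevmode
\begin{enumerate}
\item[(a)] Every sequence $x_j\to0$ in $\Lambda$ has a subsequence along which
$P^{F(x_j)}$ tends to some $Q\in\PP$ with $M_Q\simeq M_H$.
\item[(b)] $\deg P=k$, and on $\Lambda$ we have $\sigma^k\approx\delta$ and
$J\approx(\delta/\eps)^\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $y_j=F(x_j)$ and $S_j=S_{x_j,\eps(x_j)^{1/k}}$. By Lemma \ref{L:region} we may
assume that $S_j^{-1}(\Omega)\to M_H$ and $P^{y_j}\to Q$. By Corollary
\ref{C:limit}(a), we may also assume that the maps
$$T_{y_j}^{-1}\circ F\circ S_j:\ S_j^{-1}(\Omega)\to M_{P^{y_j}},$$
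which fix $e$, converge to a biholomorphism $M_H\to M_Q$. This proves (a).

Proposition \ref{P:degree} now gives $k\le\deg Q\le\deg P\le k$. The part of
degree $k$ of $P^{y_j}$ is $(\sigma^k/\delta)(x_j)\,P^{[k]}$, so $\sigma^k/\delta$
has a finite positive limit along $(x_j)$. The Jacobians at $e$ of the above maps
have a finite nonzero limit. By \eqref{E:S} and \eqref{E:T}, this means that
$J\eps^\theta\approx\sigma\delta^{n/2}\approx\delta^\theta$ along $(x_j)$.

Thus neither $\sigma^k/\delta$ nor $J(\eps/\delta)^\theta$ can tend to $0$ or
$\infty$ along a sequence $x_j\to0$ in $\Lambda$. Since $\Lambda\cup\{0\}$ is
compact, (b) follows.
\end{proof}

The next statement is in the spirit of Julia's lemma. Here we use that $\gamma>2$.

\begin{proposition}\label{P:julia}
$\inf_\Lambda\delta=0$.
\end{proposition}

\begin{proof}
Suppose that $\delta\gtrsim1$ on $\Lambda$. Restrict all functions to the line
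$z=u=0$, on which $\eps(w)=-\re w-h(0,0,\im w)$, and consider the open set
$$R=\{w:\ |w|<r_0,\ |w|^\gamma<\eps(w)\}.$$
It misses $[0,\infty)$, and $\overline R\setminus\{0\}\subset\Lambda$. By
Proposition \ref{P:jac}, the harmonic function
$g=\theta^{-1}\log J+\gamma\log|w|$ satisfies
$$g=\log\frac{\delta\,|w|^\gamma}{\eps}+O(1)
\quad\text{on }\overline R\setminus\{0\}.$$
Therefore $g\ge\gamma\log|w|-C$ on $R$. Also $g\ge-C$ on
$\partial R\setminus\{0\}$, where either $\eps=|w|^\gamma$ or $|w|=r_0$. The
principal branch of $(-w)^{-1/4}$ has real part at least $|w|^{-1/4}/\sqrt2$. So
for $\kappa>0$ the harmonic function $g+\kappa\re(-w)^{-1/4}$ tends to $+\infty$
at $0$, and by the minimum principle it is at least $-C$ on $R$. Letting
$\kappa\to0$, we obtain
\begin{equation}\label{E:lower}
\delta(w)\gtrsim\eps(w)\,|w|^{-\gamma}\quad\text{on }R.
\end{equation}

For small $r_1>0$, the disc $|w+r_1|<r_1$ lies in $R$. Indeed, on this disc
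$|w|^2<-2r_1\re w$, and $h(0,0,\im w)=O(|w|^2)$, so that
$$\eps(w)\ge-\tfrac12\re w>\frac{|w|^2}{4r_1}>|w|^\gamma .$$
For small $t>0$, consider the circle $|w+r_1|=r_1-t$ and its arc of length $t$
centred at $-t$. On this arc $\eps\ge t/2$ and $|w|\le2t$. By \eqref{E:lower}, the
mean of $\delta$ over the circle is $\gtrsim t^{2-\gamma}$, which tends to
$\infty$ as $t\to0$. But $\delta$ is superharmonic, so this mean is at most
$\delta(-r_1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Choose $x_j\in\Lambda$ with $\delta(x_j)\to0$, and let $z_j$ be the first
coordinate of $F(x_j)$. By \eqref{E:sigma} and Proposition \ref{P:jac}(b),
$$\|P_{z_j}^{[l]}\|\lesssim\delta(x_j)^{1-l/k}\to0\quad\text{for }l<k.$$
Hence $P_{z_j}\to P^{[k]}$, and so $(\Delta P)(z_j+\cdot)\to\Delta P^{[k]}$. By
Lemma \ref{L:closed}, $\Delta P^{[k]}$ is a translate of $\Delta P$. Thus
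$P^{[k]}\in\PP$, and \eqref{E:equiv} gives $\Omega\simeq M_{P^{[k]}}$. Since
$P^{[k]}$ is homogeneous, the theorem is proved.

To identify the model with that of the leading term $H$, we may now take $P$
homogeneous of degree $k$. Then
$$\Delta P^y=\frac{\sigma^k}{\delta}\,(\Delta P)\Big(\frac{z_0}{\sigma}+\cdot\Big)
\quad\text{for }y=(z_0,u_0,w_0)\in M_P.$$
Let $Q$ be a limit as in Proposition \ref{P:jac}(a). By part (b) and Lemma
\ref{L:closed}, $\Delta Q$ is a positive multiple of a translate of $\Delta P$.
Therefore $\Omega\simeq M_P\simeq M_Q\simeq M_H$.
\end{proof}

\end{document}
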